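\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}

\title{Sharp Bismut-Elworthy inequalities for a Wasserstein diffusion on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\fbox{\begin{minipage}{14cm}
\textbf{Abstract.}
We study Marx's diffusion on the Wasserstein space of the torus, driven by a noise whose Fourier coefficients decay at order $\alpha>\frac32$. We obtain a Bismut-Elworthy-Li formula with no remainder, for every bounded measurable test function. For the standard coefficients, the gradient of the semi-group in directions of class $H^s$, $0\le s\le\alpha$, blows up at the rate $t^{-(1+\alpha-s)/2}$, and this is optimal. The classical rate $t^{-1/2}$ is therefore reached, contrary to what was expected. It fails for an oscillating sequence of coefficients with the same decay. The semi-group is also strong Feller on the whole Wasserstein space.
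\end{minipage}}
\end{center}

\section{Introduction}

Since the work of von Renesse and Sturm~\cite{vRS}, several diffusions have been built on spaces of probability measures, see e.g.~\cite{KvR,Mar21}. A natural question is whether they regularize functions as a Brownian motion does. For an elliptic diffusion in finite dimension, the formula of Bismut, Elworthy and Li~\cite{Bis,EL} writes $\nabla P_t\phi$ as the expectation of $\phi$ against a stochastic integral, and gives $\|\nabla P_t\phi\|_\infty\le Ct^{-1/2}\|\phi\|_\infty$. For measure-valued processes, smoothing results are known for the rearranged stochastic heat equation~\cite{DH} and for a model with reflected Ornstein-Uhlenbeck noise~\cite{vRWW}. The work closest to this paper is that of Marx~\cite{Mar}, whose process we consider here.

\subsection{Optimal gradient estimates on the torus}

Let $\T=\R/2\pi\Z$. Particles start from $g(u)$, $u\in[0,1]$, and follow the flow
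\begin{equation}\label{eq:flow}
Z_t^x=x+\sum_{k\in\Z}f_k\int_0^t\Re\big(e^{-ikZ_r^x}\,\dd W^k_r\big)+\beta_t .
\end{equation}
The complex Brownian motions $W^k$ and the real Brownian motion $\beta$ are independent, and $|f_k|$ is comparable to $(1+k^2)^{-\alpha/2}$. We call $f_k=C(1+k^2)^{-\alpha/2}$ the \emph{standard} coefficients. Let $\mu_t$ be the law of a particle given $(W^k)_k$. Set $P_t\phi(\mu_0)=\E[\phi(\mu_t)]$, and write $\widehat{P_t\phi}(g)$ for the same quantity seen as a function of the quantile function $g$.

For $\alpha=\frac72+\theta$, $\theta\in(0,1)$, $g\in\mathcal C^{3+\theta}$ and regular $\phi$, Marx proved
\begin{equation}\label{eq:marx}
|D\widehat{P_t\phi}(g)\cdot h|\le C_g\,t^{-(2+\theta)}\|\phi\|_\infty\|h\|_{\mathcal C^1},
\end{equation}
by means of an integration by parts formula with a remainder. He reports in~\cite{Mar} that his thesis~\cite[Chapter IV]{MarT} lowers the exponent to $1+\theta$ when $g,h\in\mathcal C^{4+\theta}$, and he expects that $\frac12$ cannot be reached. We know of no later improvement.

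For the standard coefficients and every $\alpha>\frac32$, we prove
\begin{equation}\label{eq:intro}
|D\widehat{P_t\phi}(g)\cdot h|\le C_g\,t^{-\frac{1+\alpha-s}{2}}\|\phi\|_\infty\|h\|_{H^s},\qquad 0\le s\le\alpha,
\end{equation}
for all bounded Borel $\phi$. The exponent is optimal for each $s$. For $s\le1$, the function $g$ only has to be bi-Lipschitz, and for $s>\frac32$ we also ask that it be of class $H^s$. For $s<\alpha-\frac12$, the estimate holds for all coefficients comparable to the standard ones. The precise statement is Theorem~\ref{th:main}.

\subsection{Comments on the results}

The range $\alpha>\frac32$ is the whole range in which the process is constructed in~\cite{Mar}. Let us compare with the earlier bounds when $\alpha=\frac72+\theta$.
\begin{itemize}
\item[-] For $h\in\mathcal C^1$, the exponent $2+\theta$ becomes $\frac74+\frac\theta2$, which cannot be lowered. The assumptions on $g$ and $\phi$ are weaker.
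\item[-] For $g,h\in\mathcal C^{4+\theta}$, the exponent $1+\theta$ becomes $\frac12$ for the standard coefficients, and $\frac34+\eps$ for all the coefficients allowed in~\cite{Mar}.
\end{itemize}
Whether the rate $t^{-1/2}$ holds is not decided by the decay of $f$ alone. Theorem~\ref{th:counter} shows that it fails, for smooth $g$ and $h$, if $f_k^2$ is modulated by $1+\frac12(-1)^k$. For such irregular coefficients, we do not determine the exact rate when $s\in[\alpha-\frac12,\alpha]$. Finally, Theorem~\ref{th:all} covers every initial measure, including singular ones.

Like~\cite{Mar}, we split the direction into a regular part and a remainder, and we iterate. However, we work with the equation satisfied by $\mu_t$ instead of the particles. The noise $\beta$ then appears as a dissipation, and we use two transformations of the common noise.

The first one is a shift in feedback form, acting on a growing number of Fourier modes. It steers the linearized equation to zero, which removes the remainder from the formula. The relation between null controllability and smoothing is classical~\cite{DPZ}; see~\cite{LX} for a recent use. The idea of controlling low modes while high modes dissipate comes from~\cite{LRo,HM}, and gains that explode at the final time are familiar from couplings~\cite{Wang}. In~\cite{HLP}, feedback null controls are built for stochastic heat equations whose noise commutes with the spectral projections, which is not the case here.

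The second one is a rotation of the noise, a device from analysis on path spaces~\cite{Bis84,Dri,CM}. A displacement of the measure also displaces its small random fluctuations, and it is expensive to undo this by a shift. If $f_k$ varies slowly with $k$, a rotation does most of it at no cost. This is what gives the exponent $\frac12$.

\subsection*{Organization of the paper}

Section~\ref{sec:statement} contains the definitions and the theorems. In Section~\ref{sec:prep}, we prove an integration by parts formula that combines shifts and rotations. It is applied to rough directions in Section~\ref{sec:rough} and to smooth directions in Section~\ref{sec:smooth}. The upper bounds are completed in Section~\ref{sec:proof}, and the lower bounds are proved in Section~\ref{sec:opt}. Estimates on the density are left to the appendix.

\section{Statement of the main results}\label{sec:statement}

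\subsection{The diffusion and its semi-group}

Fix $T>0$ and $\alpha>\frac32$, and write $\la k\ra=(1+k^2)^{1/2}$.

\begin{defin}
A real sequence $f=(f_k)_{k\in\Z}$ is \emph{of order $\alpha$} if $c\la k\ra^{-\alpha}\le|f_k|\le C\la k\ra^{-\alpha}$. For $\gamma\in[0,1]$, it is \emph{$\gamma$-regular} if moreover $\big||f_{k+1}|-|f_k|\big|\le C\la k\ra^{-\alpha-\gamma}$.
\end{defin}

Throughout the paper, $f$ is of order $\alpha$. It is then automatically $0$-regular. The standard coefficients are $1$-regular. Unless stated otherwise, the positive constants $C,c,m$ depend only on $f$, $T$ and the exponents in the statement, and they may change from line to line.

We equip $\T$ with the measure $\dd x/2\pi$. Densities, the pairing $\la\cdot,\cdot\ra$ and the Fourier coefficients $\hat y(l)=\la y,e^{-il\cdot}\ra$ refer to this measure. The norm of $H^a$ is given by $\|y\|_a^2=\sum_l\la l\ra^{2a}|\hat y(l)|^2$, and $\Pi_N$ is the projection onto the modes $|l|\le N$. A prime denotes a derivative in space. Set
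\[
q_k=\tfrac12(f_k^2+f_{-k}^2),\qquad Q=\sum_kq_k,\qquad Q_1=\sum_kk^2q_k,\qquad \lambda=\tfrac12(1+Q).
\]
Let $e_0=\sqrt{q_0}$ and, for $k\ge1$, $e_k(x)=\sqrt{2q_k}\cos kx$ and $e_{-k}(x)=\sqrt{2q_k}\sin kx$. Grouping the modes $\pm k$, we can write the common noise as
\[
\xi_t(x):=\sum_kf_k\Re(e^{-ikx}W_t^k)=\sum_ke_k(x)B_t^k,
\]
where the $B^k$ are independent real Brownian motions. Adaptedness refers to their filtration. We will often use the identities
\begin{equation}\label{eq:ident}
\sum_ke_k^2=Q,\quad \sum_ke_ke_k'=0,\quad \sum_k(e_k')^2=Q_1,\quad
\sum_k|\widehat{ye_k}(l)|^2=\sum_kq_k|\hat y(l-k)|^2 .
\end{equation}
The last one also holds for sums over any symmetric set of indices $k$. Let $\cH$ be the Hilbert space with orthonormal basis $(e_k)$. It is $H^\alpha$ with an equivalent norm. For $u=\sum_ku^ke_k$, we write $\int\la u,\dd B\ra_\cH=\sum_k\int u^k\dd B^k$.

Equation~\eqref{eq:flow} defines a flow of $\mathcal C^1$-diffeomorphisms of $\T$, see~\cite[Section 2.1]{Mar}. For $\mu\in\cP(\T)$, let
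\[
\mu_t=\int\Prob^\beta(Z_t^x\in\cdot\,)\,\mu(\dd x),\qquad P_t\phi(\mu)=\E[\phi(\mu_t)],
\]
where $\Prob^\beta$ integrates over $\beta$ only. This is a strong Markov process on the compact space $\cP(\T)$. By It\^o's formula,
\begin{equation}\label{eq:FP}
\dd\mu_t=\lambda\mu_t''\,\dd t-\sum_k(\mu_te_k)'\,\dd B^k_t .
\end{equation}

\subsection{Test functions and initial conditions}

A function is \emph{cylindrical} if it has the form $\phi(\mu)=\Phi(\la\mu,\psi_1\ra,\dots,\la\mu,\psi_n\ra)$, with $\Phi$ smooth and $\psi_1,\dots,\psi_n$ trigonometric polynomials. Such functions satisfy the assumptions made on $\phi$ in~\cite{Mar}.

We say that $U\in\mathcal C^1(\cP(\T))$ if there is a continuous map $\frac{\delta U}{\delta\mu}:\cP(\T)\to H^2$ such that
\[
U(\nu)-U(\mu)=\int_0^1\Big\la\nu-\mu,\frac{\delta U}{\delta\mu}\big((1-r)\mu+r\nu\big)\Big\ra\,\dd r,\qquad\mu,\nu\in\cP(\T).
\]
The L-derivative of $U$ is $\partial_\mu U=(\frac{\delta U}{\delta\mu})'$. With the norm $\|U\|_\infty+\sup_\mu\|\partial_\mu U(\mu)\|_1$, the space $\mathcal C^1(\cP(\T))$ is complete. Its elements are Lipschitz for the Wasserstein distance $W_1$, with constant at most $C\sup_\mu\|\partial_\mu U(\mu)\|_1$.

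For $g\in L^2[0,1]$, let $\mu^g$ be the law of $g$ modulo $2\pi$, and set $\widehat U(g)=U(\mu^g)$. Since $(\mu,x)\mapsto\partial_\mu U(\mu)(x)$ is uniformly continuous, $\widehat U$ is Fr\'echet differentiable on $L^2[0,1]$, and
\[
D\widehat U(g)\cdot h=\int_0^1\partial_\mu U(\mu^g)(g(u))\,h(u)\,\dd u .
\]

\begin{defin}
Let $\sigma\in\{1\}\cup(\frac32,\alpha]$. We denote by $\mathbf G_\sigma$ the set of increasing Lipschitz functions $g:\R\to\R$ such that $g(u+1)=g(u)+2\pi$ and
\[
[g]_\sigma:=\|g'\|_\infty+\|1/g'\|_\infty+\|g'\|_{H^{\sigma-1}}<\infty .
\]
\end{defin}

Sobolev norms of functions of $u$ are taken on $\R/\Z$. In particular, $\mathbf G_1$ consists of the bi-Lipschitz quantile functions. For $g\in\mathbf G_1$, the previous formula reads
\begin{equation}\label{eq:euler}
D\widehat U(g)\cdot h=\la\partial_\mu U(\mu^g),p_0v\ra,\qquad p_0=\frac{2\pi}{g'\circ g^{-1}},\quad v=h\circ g^{-1},
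\end{equation}
where $p_0$ is the density of $\mu^g$.

\subsection{Statement of the theorems}

The first theorem shows that all the derivatives considered below exist.

\begin{theo}\label{th:all}
For every bounded Borel function $\phi$ and $t\in(0,T]$, we have $P_t\phi\in\mathcal C^1(\cP(\T))$ and
\[
\sup_{\mu\in\cP(\T)}\|\partial_\mu P_t\phi(\mu)\|_1\le Ce^{C/t}\|\phi\|_\infty .
\]
In particular, $|P_t\phi(\mu)-P_t\phi(\nu)|\le Ce^{C/t}\|\phi\|_\infty W_1(\mu,\nu)$ for all $\mu,\nu\in\cP(\T)$.
\end{theo}

Our main result is the following.

\begin{theo}\label{th:main}
Let $f$ be of order $\alpha>\frac32$ and $\gamma$-regular for some $\gamma\in[0,1]$. Let $t\in(0,T]$.
\begin{itemize}
\item[$(a)$] For $g\in\mathbf G_1$ and $h\in L^2$, there is an adapted $\cH$-valued process $u$, given by the feedback~\eqref{eq:feedback}, such that for every bounded Borel $\phi$
\begin{equation}\label{eq:BEL}
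D\widehat{P_t\phi}(g)\cdot h=\E\Big[\phi(\mu_t^g)\int_0^t\la u_r,\dd B_r\ra_\cH\Big],\qquad
\E\int_0^t\|u_r\|_\cH^2\,\dd r\le C[g]_1^m\,\frac{\|h\|_{L^2}^2}{t^{1+\alpha}} .
\end{equation}
\item[$(b)$] Let $\sigma\in\{1\}\cup(\frac32,\alpha]$, $0\le s\le\sigma$ and $s<\alpha-\frac12+\gamma$. For $g\in\mathbf G_\sigma$, $h\in H^s$ and every bounded Borel $\phi$,
\[
|D\widehat{P_t\phi}(g)\cdot h|\le C[g]_\sigma^m\,\frac{\|\phi\|_\infty}{t^{(1+\alpha-s)/2}}\,\|h\|_{H^s}.
\]
\end{itemize}
In particular, if $\gamma>\frac12$, $g\in\mathbf G_\alpha$ and $h\in H^\alpha$, the rate of blow-up is $t^{-1/2}$.
\end{theo}

To state the lower bounds, let $\mathcal D_t(g,h)$ be the supremum of $|D\widehat{P_t\phi}(g)\cdot h|$ over all cylindrical $\phi$ with $\|\phi\|_\infty\le1$.

\begin{theo}\label{th:opt}
Let $f$ be of order $\alpha>\frac32$.
\begin{itemize}
\item[$(a)$] Let $g\in\mathbf G_1$ be of class $\mathcal C^\infty$ and $s\ge0$. There is $c_g>0$ such that, for each $t\in(0,T]$, some smooth $h\ne0$ satisfies
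$\mathcal D_t(g,h)\ge c_g\,t^{-(1+\alpha-s)/2}\big(\|h\|_{H^s}+\|h\|_{\mathcal C^s}\big)$.
\item[$(b)$] If $g\in\mathbf G_1$, $h\in L^2$ and $h/g'$ is not constant, then $\liminf_{t\to0}\sqrt t\,\mathcal D_t(g,h)>0$.
\item[$(c)$] For small $t$, there is a Borel function $\phi$ with $\|\phi\|_\infty\le1$ such that the Lipschitz constant of $P_t\phi$ for $W_2$, and hence for $W_1$, is at least $ce^{c/t}$.
\end{itemize}
\end{theo}

The last theorem shows that the rate $t^{-1/2}$ requires some regularity of $f$.

\begin{theo}\label{th:counter}
Let $\alpha>\frac32$ and $f_k^2=\la k\ra^{-2\alpha}\big(1+\frac12(-1)^k\big)$. For $g(u)=2\pi u$ and $h(u)=\cos2\pi u$, we have $\lim_{t\to0}\sqrt t\,\mathcal D_t(g,h)=+\infty$.
\end{theo}

\section{Preparation for the proofs}\label{sec:prep}

\subsection{Linear equations}

Consider the equation
\begin{equation}\label{eq:lin}
\dd y=(\lambda y''+b+\tilde b)\,\dd r+\sum_k(c_k-y'e_k)\,\dd B^k ,
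\end{equation}
where $b$, $\tilde b$ and $c_k$ are progressively measurable.

\begin{lemme}\label{lem:energy}
Let $|a|<\alpha-\frac12$ and $t\in(0,T]$. If the right-hand side below is finite, then~\eqref{eq:lin} has a unique solution in $L^2(\Omega\times[0,t];H^{a+1})$. This solution is continuous in $H^a$, and
\[
\sup_{r\le t}\E\|y_r\|_a^2+\E\int_0^t\|y\|_{a+1}^2\dd r\le C\|y_0\|_a^2+C\,\E\int_0^t\Big(\|b\|_{a-1}^2+t\|\tilde b\|_a^2+\sum_k\|c_k\|_a^2\Big)\dd r .
\]
\end{lemme}

\begin{proof}
We have $\la l+k\ra^{2a}\le C\la l\ra^{2a}\la k\ra^{2|a|}$ and $\sum_kq_k\la k\ra^{2|a|}<\infty$. By dominated convergence, $\la l\ra^{-2a}\sum_kq_k\la l+k\ra^{2a}\to Q$ as $|l|\to\infty$. Hence~\eqref{eq:ident} gives
\[
\sum_k\|y'e_k\|_a^2\le\big(Q+\tfrac14\big)\|y'\|_a^2+C\|y\|_a^2 .
\]
Since $2\lambda=Q+1$, the equation is coercive in the triple $H^{a+1}\subset H^a\subset H^{a-1}$. The variational theory~\cite[Chapter 4]{LR} then provides existence, uniqueness and It\^o's formula for $\|y\|_a^2$. We bound the term containing $\tilde b$ by $t^{-1}\|y\|_a^2+t\|\tilde b\|_a^2$, we use Young's inequality for $b$ and $c_k$, and we conclude by Gronwall's lemma.
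\end{proof}

The values $a=-1,0,1$ are always allowed. We denote by $S_rj$ the solution of~\eqref{eq:lin} with $y_0=j$ and $b=\tilde b=c_k=0$.

Let $F_r$ be the primitive of $\mu_r-1$ whose mean is $-\sum_k\int_0^r\la\mu_{r'},e_k\ra\dd B^k_{r'}$. It belongs to $L^2(\Omega\times[0,T];L^2)$, and~\eqref{eq:FP} gives
\begin{equation}\label{eq:F}
\dd F=\lambda F''\dd r-\sum_k(1+F')e_k\,\dd B^k .
\end{equation}
Uniqueness with $a=-1$ shows that $\nu_r-\mu_r=-(S_rj)'$ whenever $\nu-\mu=-j'$. If $\mu$ has a density $p_0\in L^2$, the case $a=1$ shows that $\mu_r$ has a density $p_r=1+F_r'$, which is continuous in $L^2$ and square integrable in $H^1$.

If $\phi$ is cylindrical, it follows that $P_t\phi\in\mathcal C^1(\cP(\T))$, with
\begin{equation}\label{eq:der}
\la\partial_\mu P_t\phi(\mu),j\ra=\E\la\partial_\mu\phi(\mu_t),S_tj\ra=\E\la\partial_\mu P_{t-r}\phi(\mu_r),S_rj\ra,\qquad j\in H^{-1},\ r\le t .
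\end{equation}
Indeed, the first equality is the chain rule along segments, and the second is the Markov property. Continuity in $\mu$ follows from Lemma~\ref{lem:energy} with $a=-1$, which gives $\E\|S_tj\|_{-1}^2\le C\|j\|_{-1}^2$ and $\E\|\nu_t-\mu_t\|_{-2}^2\le C\|\nu-\mu\|_{-2}^2$.

For a density $p$ and $\sigma\in\{1\}\cup(\frac32,\alpha]$, set
\[
\Lambda(p)=\max(\|p\|_\infty,\|1/p\|_\infty),\qquad\Lambda_\sigma(p)=\Lambda(p)+\|p\|_{\sigma-1}.
\]
If $\sigma>\frac32$, then $\sigma-1>\frac12$, and the usual product and composition estimates in Sobolev spaces give
\begin{equation}\label{eq:prod}
\|py\|_a+\|y/p\|_a\le C\Lambda_\sigma(p)^m\|y\|_a,\qquad0\le a\le\sigma-1 .
\end{equation}
For $\sigma=1$, this inequality is obvious. The next lemma is proved in the appendix.

\begin{lemme}\label{lem:moments}
\begin{itemize}
\item[$(a)$] There is a continuous, adapted, non-decreasing process $\Theta\ge1$, such that $\Theta_T$ has moments of all orders and $\Lambda(p_r)\le\Lambda(p_0)\Theta_r$ for $r\le T$.
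\item[$(b)$] For every $n\ge1$, $\sup_{r\le T}\E[\Lambda_\sigma(p_r)^n]\le C\Lambda_\sigma(p_0)^n$.
\end{itemize}
\end{lemme}

\subsection{Integration by parts with a shift and a rotation}

\begin{prop}\label{prop:ibp}
Let $\mu$ have a density $p_0$ with $\Lambda(p_0)<\infty$, let $j_0\in L^2$ and $0<\tau\le t\le T$. Consider
\begin{itemize}
\item[-] a progressively measurable process $u$ with $\E\int_0^\tau\Theta_r^2\|u_r\|_\cH^2\dd r<\infty$;
\item[-] a continuous deterministic function $\chi:[0,\tau]\to[0,1]$;
\item[-] a linear map $A$ on real trigonometric polynomials, antisymmetric for the scalar product of $\cH$, with $\sum_k\|Ae_k\|_0^2<\infty$.
\end{itemize}
Let $j$ be the solution on $[0,\tau]$, starting from $j_0$, of
\begin{equation}\label{eq:control}
\dd j=(\lambda j''-pu)\,\dd r-\sum_k(j'e_k+\chi\,p\,Ae_k)\,\dd B^k .
\end{equation}
Then, for every cylindrical $\phi$,
\begin{equation}\label{eq:ibp}
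\la\partial_\mu P_t\phi(\mu),j_0\ra=\E\Big[\phi(\mu_t)\int_0^\tau\la u_r,\dd B_r\ra_\cH\Big]+\E\la\partial_\mu P_{t-\tau}\phi(\mu_\tau),j_\tau\ra .
\end{equation}
\end{prop}

\begin{proof}
Replace $u$ by $u\one_{\{\|u\|_\cH\le n\}}$ and $A$ by $\Pi_nA\Pi_n$. By Lemmas~\ref{lem:energy} and~\ref{lem:moments}, both terms on the right of~\eqref{eq:ibp} converge as $n\to\infty$. So we may assume that $u$ is bounded and that $A$ acts on finitely many modes. Extend $u$ and $\chi$ by $0$ after time $\tau$. By~\eqref{eq:der}, the last term of~\eqref{eq:ibp} is then $\E\la\partial_\mu\phi(\mu_t),j_t\ra$.

Identify $\cH$ with $\ell^2(\Z)$. For $\rho\in\R$, set
\[
\tilde B^\rho=\int_0^\cdot e^{\rho\chi_rA}\dd B_r,\qquad B^\rho=\tilde B^\rho+\rho\int_0^\cdot u_r\dd r,\qquad
\mathcal E^\rho=\exp\Big(-\rho\int_0^t\la u,\dd\tilde B^\rho\ra_\cH-\frac{\rho^2}2\int_0^t\|u\|_\cH^2\dd r\Big).
\]
Since $e^{\rho\chi_rA}$ is orthogonal, $\tilde B^\rho$ is a cylindrical Brownian motion. By Girsanov's theorem, so is $B^\rho$ under $\mathcal E^\rho\Prob$. Let $F^\rho$ solve~\eqref{eq:F} with $B^\rho$ in place of $B$ and $F_0^\rho=F_0$, and let $p^\rho=1+(F^\rho)'$. This equation is still coercive, because $u$ is bounded and the rotation preserves Hilbert-Schmidt norms. Pathwise uniqueness implies uniqueness in law~\cite[Appendix E]{LR}, so
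\begin{equation}\label{eq:inv}
\E[\phi(p_t^\rho)\,\mathcal E^\rho]=\E[\phi(p_t)].
\end{equation}

The process $Y^\rho=(F-F^\rho)/\rho$ starts from $0$ and solves~\eqref{eq:lin} with
\[
b=p^\rho u,\qquad\tilde b=0,\qquad c_k=p^\rho\,\rho^{-1}(e^{\rho\chi A}-1)e_k .
\]
Since $p^\rho=p-\rho(Y^\rho)'$, Lemma~\ref{lem:energy} with $a=0$ gives
\[
\E\int_0^t\|Y^\rho\|_1^2\dd r\le C+C\rho^2\,\E\int_0^t\|Y^\rho\|_1^2\dd r,
\]
where $C$ depends here on $p_0$, $u$ and $A$. Hence $p^\rho\to p$ in $L^2(\Omega\times[0,t];L^2)$ as $\rho\to0$. By the same lemma, $Y_t^\rho$ converges in $L^2(\Omega;L^2)$ to the solution with $b=pu$ and $c_k=\chi pAe_k$, which is $S_tj_0-j_t$. Moreover, $(\mathcal E^\rho-1)/\rho\to-\int_0^\tau\la u,\dd B\ra_\cH$ in $L^2(\Omega)$. Differentiating~\eqref{eq:inv} at $\rho=0$, we get
\[
\E\la\partial_\mu\phi(\mu_t),S_tj_0-j_t\ra=\E\Big[\phi(\mu_t)\int_0^\tau\la u,\dd B\ra_\cH\Big].
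\]
Together with~\eqref{eq:der}, this is~\eqref{eq:ibp}.
\end{proof}

\section{Analysis of rough directions}\label{sec:rough}

In this section, $A=0$ and we choose $u$ so that the last term of~\eqref{eq:ibp} vanishes.

\begin{prop}\label{prop:rough}
Let $\Lambda(p_0)<\infty$, $j_0\in L^2$ and $t\in(0,T]$. There is an adapted process $u$ such that
\[
\E\int_0^t\Theta_r^2\|u_r\|_\cH^2\,\dd r\le C\Lambda(p_0)^m\,t^{-1-\alpha}\|j_0\|_0^2
\]
and, for every cylindrical $\phi$,
\[
\la\partial_\mu P_t\phi(\mu),j_0\ra=\E\Big[\phi(\mu_t)\int_0^t\la u_r,\dd B_r\ra_\cH\Big].
\]
\end{prop}

\begin{proof}
For $r<t$, set $\Lambda_r=\Lambda(p_0)\Theta_r$ and
\begin{equation}\label{eq:feedback}
K_r=\frac{\alpha+2}{t-r},\qquad N_r=\Lambda_r^2\sqrt{2K_r},\qquad u_r=\Lambda_r^2K_r\,\Pi_{N_r}(p_rj_r).
\end{equation}
Until $\Lambda_rK_r$ exceeds a given level, $j\mapsto p_ru_r$ is a uniformly bounded adapted operator on $L^2$. By localization, equation~\eqref{eq:control} with this feedback has a solution on $[0,t)$.

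\textbf{Decay of $j$.} Dropping the time index, we have
\[
\Lambda^{-1}\|j\|_0^2\le\la pj,j\ra=\la\Pi_N(pj),j\ra+\la pj,(1-\Pi_N)j\ra\le\|j\|_0\big(\|\Pi_N(pj)\|_0+\Lambda N^{-1}\|j'\|_0\big).
\]
With our choice of $N$, this implies
\[
K\|j\|_0^2\le2\Lambda^2K\|\Pi_N(pj)\|_0^2+\|j'\|_0^2=2\la j,pu\ra+\|j'\|_0^2 .
\]
Let $X=\|j\|_0^2$. By It\^o's formula and~\eqref{eq:ident},
\[
\dd X=-\big(\|j'\|_0^2+2\la j,pu\ra\big)\dd r+\sum_k\la j^2,e_k'\ra\,\dd B^k .
\]
The drift is at most $-KX$, and $\sum_k\la j^2,e_k'\ra^2\le Q_1X^2$. Therefore $X_r^2\exp\int_0^r(2K-Q_1)$ is a non-negative local supermartingale, and
\begin{equation}\label{eq:decay}
\E[X_r^2]^{1/2}\le C(1-r/t)^{\alpha+2}\|j_0\|_0^2 .
\end{equation}

\textbf{Cost of the control.} Since $N_r$ is bounded from below,
\[
\|u_r\|_\cH^2\le C\Lambda_r^6K_r^2N_r^{2\alpha}X_r\le C\Lambda_r^{6+4\alpha}(t-r)^{-2-\alpha}X_r .
\]
The Cauchy-Schwarz inequality, Lemma~\ref{lem:moments} and~\eqref{eq:decay} give
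\[
\E\big[\Theta_r^2\|u_r\|_\cH^2\big]\le C\Lambda(p_0)^m\,t^{-2-\alpha}\|j_0\|_0^2,
\]
which we integrate over $[0,t]$. By Lemma~\ref{lem:energy}, $j$ now extends continuously to $[0,t]$, and~\eqref{eq:decay} forces $j_t=0$. It remains to apply Proposition~\ref{prop:ibp} with $\tau=t$.
\end{proof}

\section{Analysis of smooth directions}\label{sec:smooth}

The aim of this section is the following estimate.

\begin{prop}\label{prop:smooth}
Let $\gamma$, $\sigma$ and $s$ be as in Theorem~\ref{th:main}. Let $\mu$ have a density $p_0$ with $\Lambda_\sigma(p_0)<\infty$. For every $t\in(0,T]$, $v\in H^s$ and cylindrical $\phi$,
\begin{equation}\label{eq:Es}
|\la\partial_\mu P_t\phi(\mu),p_0v\ra|\le C\Lambda_\sigma(p_0)^m\,t^{-(1+\alpha-s)/2}\|\phi\|_\infty\|v\|_s .
\end{equation}
\end{prop}

\subsection{Choice of the rotation}

The next lemma says that the Lie bracket with a vector field is close to an antisymmetric operator on $\cH$. It is the only place where the regularity of $f$ is used.

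\begin{lemme}\label{lem:rot}
Let $1\le s<\alpha-\frac12+\gamma$, and let $w$ be a real trigonometric polynomial. There is a map $A$ as in Proposition~\ref{prop:ibp} such that $Re:=we'-w'e-Ae$ satisfies
\[
\sum_k\|Re_k\|_{s-1}^2\le C\|w\|_s^2 .
\]
\end{lemme}

\begin{proof}
Hilbert-Schmidt norms can be computed in the complex orthonormal basis $\epsilon_k=\sqrt{q_k}\,e^{ikx}$ of $\cH$. Let $\mathcal N=\{(k,l):4|l-k|\le|k+l|\}$. On $\mathcal N$, either $k=l=0$ or $\frac35\le l/k\le\frac53$. Define
\[
A\epsilon_k=\sum_la_{lk}\epsilon_l,\qquad a_{lk}=\tfrac i2(k+l)\,\hat w(l-k)\,\one_{\mathcal N}(k,l).
\]
Since $a_{-l,-k}=\overline{a_{lk}}$ and $\overline{a_{kl}}=-a_{lk}$, the map $A$ is real and antisymmetric. Also, $\sum_{k,l}q_l|a_{lk}|^2\le CQ_1\|w\|_0^2<\infty$. We have
\[
\widehat{R\epsilon_k}(l)=i\,\hat w(l-k)\,d_{lk},\qquad d_{lk}=(2k-l)\sqrt{q_k}-\tfrac12(k+l)\sqrt{q_l}\,\one_{\mathcal N}(k,l).
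\]
The sequence $(\sqrt{q_k})$ inherits the $\gamma$-regularity of $f$. Hence, on $\mathcal N$,
\[
|d_{lk}|=\Big|\tfrac32(k-l)\sqrt{q_k}+\tfrac12(k+l)(\sqrt{q_k}-\sqrt{q_l})\Big|\le C|l-k|\la k\ra^{1-\alpha-\gamma}.
\]
The contribution of $\mathcal N$ to $\sum_{k,l}\la l\ra^{2s-2}|\widehat{R\epsilon_k}(l)|^2$ is thus at most $C\|w\|_1^2\sum_k\la k\ra^{2(s-\alpha-\gamma)}$. This series converges by the assumption on $s$. Outside $\mathcal N$, we have $|k|,|l|\le3|l-k|$, so that $\la l\ra^{2s-2}d_{lk}^2\le Cq_k\la l-k\ra^{2s}$. The corresponding contribution is at most $CQ\|w\|_s^2$.
\end{proof}

\subsection{Conclusion of the analysis}

\begin{proof}[Proof (Proposition~\ref{prop:smooth})]
For $s=0$, inequality~\eqref{eq:Es} follows from Proposition~\ref{prop:rough}. We show that it holds for an admissible $s\ge1$ as soon as it holds for $s-1$. This gives the case $s=1$, which is always admissible, then $s\in(0,1)$ by interpolation, and finally all admissible $s$ by induction.

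Let $\tau=t/2$, $N=t^{-1/2}$ and $w=\Pi_Nv$. Since $\|v-w\|_0\le t^{s/2}\|v\|_s$, the case $s=0$ gives the required bound for $v-w$. To treat $w$, we apply Proposition~\ref{prop:ibp} with
\[
j_0=p_0w,\qquad u_r=w/\tau,\qquad\chi_r=1-r/\tau,
\]
and with the map $A$ of Lemma~\ref{lem:rot}.

\textbf{The stochastic integral.} As $s\le\alpha$, the first term of~\eqref{eq:ibp} is bounded by
\[
\|\phi\|_\infty\,\tau^{-1/2}\|w\|_\cH\le C\|\phi\|_\infty\,t^{-1/2}N^{\alpha-s}\|v\|_s=C\|\phi\|_\infty\,t^{-(1+\alpha-s)/2}\|v\|_s .
\]

\textbf{The remainder.} Let $y=j-\chi pw$, so that $y_0=0$ and $y_\tau=j_\tau$. By~\eqref{eq:FP},
\[
\dd(\chi pw)=(-pu+\lambda\chi wp'')\,\dd r-\chi\sum_kw(pe_k)'\,\dd B^k .
\]
We subtract this from~\eqref{eq:control}, and we use
\[
(pw)''-wp''=2(pw')'-pw'',\qquad w(pe_k)'-(pw)'e_k=p(we_k'-w'e_k).
\]
We find that $y$ solves~\eqref{eq:lin} with
\[
b=2\lambda\chi(pw')',\qquad\tilde b=-\lambda\chi pw'',\qquad c_k=\chi\,p\,Re_k .
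\]
Note that $t\|w''\|_{s-1}^2\le C\|v\|_s^2$. Since $s-1\le\sigma-1$, inequality~\eqref{eq:prod} and Lemma~\ref{lem:rot} give
\[
\|b\|_{s-2}^2+t\|\tilde b\|_{s-1}^2+\sum_k\|c_k\|_{s-1}^2\le C\Lambda_\sigma(p_r)^m\|v\|_s^2 .
\]
Lemma~\ref{lem:energy} applies with $a=s-1\le\alpha-1$. With Lemma~\ref{lem:moments}, it yields
\begin{equation}\label{eq:rem}
\E\|j_\tau\|_{s-1}^2\le C\Lambda_\sigma(p_0)^m\,t\,\|v\|_s^2 .
\end{equation}
We now use the induction hypothesis at time $t-\tau$, at the density $p_\tau$ and in the direction $j_\tau/p_\tau$. By~\eqref{eq:prod}, the last term of~\eqref{eq:ibp} is bounded by
\[
C\,t^{-(2+\alpha-s)/2}\|\phi\|_\infty\,\E\big[\Lambda_\sigma(p_\tau)^m\|j_\tau\|_{s-1}\big].
\]
By the Cauchy-Schwarz inequality, Lemma~\ref{lem:moments} and~\eqref{eq:rem}, this expectation is at most $C\Lambda_\sigma(p_0)^m\sqrt t\,\|v\|_s$. This proves~\eqref{eq:Es}.
\end{proof}

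\section{Proof of the main theorems}\label{sec:proof}

\subsection{Arbitrary initial measures}

We first bound the density from above and from below, uniformly in the initial condition. The argument uses Nash's functional $\int\log p$~\cite{Nash}.

\begin{lemme}\label{lem:nash}
For every $a\ge1$, there is $C$ such that $\E[\Lambda(p_t)^a]\le Ce^{C/t}$ for all $t\in(0,T]$ and all smooth positive densities $p_0$.
\end{lemme}

\begin{proof}
Let $G_r=-\la\log p_r,1\ra$ and $I_r=\|(\log p_r)'\|_0^2$. By Jensen's inequality, $G_r\ge0$. For almost every $r$, the density $p_r$ belongs to $H^1$ and takes the value $1$, so
\begin{equation}\label{eq:GI}
G_r\le\log\Lambda(p_r)\le\pi\sqrt{I_r}.
\end{equation}
It\^o's formula and~\eqref{eq:ident} give
\[
\dd G=\tfrac12(Q_1-I)\,\dd r+\sum_k\la(\log p)',e_k\ra\,\dd B^k .
\]
To justify this, stop when $\Theta$ is large, mollify $p$ in space, and pass to the limit using $p\in L^2([0,T];H^1)$.

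By~\eqref{eq:GI}, $2rG_r\le\frac14r^2I_r+4\pi^2$. Let $Y=\int_0^tr^2I_r\dd r$. Expanding $r^2G_r$, we obtain
\[
0\le t^2G_t\le Ct-\tfrac14Y+M_t,
\]
where $M$ is a continuous local martingale with $M_0=0$ and $[M]_t\le Qt^2Y$. For $\vartheta=(4Qt^2)^{-1}$, it follows that $\vartheta M_t-\frac12\vartheta^2[M]_t\ge\frac18\vartheta Y-C/t$. Hence $\E[e^{\vartheta Y/8}]\le e^{C/t}$.

Let $\tau_n=\inf\{r\ge t/2:\Lambda(p_r)\le e^n\}$. The set $\{\Lambda\le e^n\}$ is closed in $L^2$, so $\tau_n$ is a stopping time and $\Lambda(p_{\tau_n})\le e^n$ on $\{\tau_n\le t\}$. On $\{\tau_n>t\}$, inequality~\eqref{eq:GI} gives $Y\ge ct^3n^2$. Therefore
\[
\Prob(\tau_n>t)\le\exp(C/t-ctn^2),\qquad n\ge0 .
\]
The strong Markov property and Lemma~\ref{lem:moments}$(a)$ give $\E[\Lambda(p_t)^{2a}\one_{\{\tau_n\le t\}}]\le Ce^{2an}$. We decompose according to the smallest $n\ge1$ such that $\tau_n\le t$, which is almost surely finite. By the Cauchy-Schwarz inequality,
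\[
\E[\Lambda(p_t)^a]\le C\sum_{n\ge1}\exp\big(an+C/t-ct(n-1)^2\big)\le Ce^{C/t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof (Theorem~\ref{th:all})]
Suppose first that $\phi$ is cylindrical and that $\mu$ has a smooth positive density. Let $j\in H^{-1}$. Average~\eqref{eq:der} over $r\in[t/4,t/2]$ and apply Proposition~\ref{prop:rough} at $p_r$:
\[
|\la\partial_\mu P_t\phi(\mu),j\ra|\le\frac{C\|\phi\|_\infty}{t^{(3+\alpha)/2}}\int_{t/4}^{t/2}\E\big[\Lambda(p_r)^m\|S_rj\|_0\big]\dd r\le Ce^{C/t}\|\phi\|_\infty\|j\|_{-1}.
\]
The last step uses Lemma~\ref{lem:nash}, and Lemma~\ref{lem:energy} with $a=-1$. By continuity of $\partial_\mu P_t\phi$, the bound extends to every $\mu$.

By the Stone-Weierstrass theorem, cylindrical functions are dense in $\mathcal C(\cP(\T))$. Since $\mathcal C^1(\cP(\T))$ is complete, the theorem holds for all continuous $\phi$. The Lipschitz inequality then bounds the total variation distance between the laws of $\mu_t$ and $\nu_t$, so it holds for all bounded Borel $\phi$. For such a function, $P_{t/2}\phi$ is continuous, and we conclude by writing $P_t\phi=P_{t/2}(P_{t/2}\phi)$.
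\end{proof}

\subsection{Return to quantile functions}

\begin{proof}[Proof (Theorem~\ref{th:main})]
By Theorem~\ref{th:all} and uniform approximation, Propositions~\ref{prop:rough} and~\ref{prop:smooth} hold for continuous $\phi$. Writing $P_t\phi=P_{t/2}(P_{t/2}\phi)$, we extend~\eqref{eq:Es} to bounded Borel $\phi$.

Suppose that $\phi_n\to\phi$ boundedly and pointwise. The functions $P_{t/2}\phi_n$ are uniformly Lipschitz on a compact space, so they converge uniformly to $P_{t/2}\phi$. Hence $P_t\phi_n\to P_t\phi$ in $\mathcal C^1(\cP(\T))$. By the monotone class theorem, the formula of Proposition~\ref{prop:rough} holds for all bounded Borel $\phi$.

In view of~\eqref{eq:euler}, it remains to check that
\[
\|h\circ g^{-1}\|_s\le C[g]_\sigma^m\|h\|_{H^s}\quad(0\le s\le\sigma),\qquad\Lambda_\sigma(p_0)\le C[g]_\sigma^m .
\]
The first bound follows from a change of variables for $s=0,1$, and from interpolation for $s\in(0,1)$. It passes from $s-1$ to $s$, thanks to the identity $(h\circ g^{-1})'=(h'/g')\circ g^{-1}$ and to the analogue of~\eqref{eq:prod} for $g'$. Applying it to $1/g'$ with $s=\sigma-1$ gives the second bound.
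\end{proof}

\section{Optimality of the results}\label{sec:opt}

\subsection{Lower bounds on the gradient}

\begin{lemme}\label{lem:modes}
If $p_0$ is a smooth probability density, then $\sup_{r\le T}\E|\hat p_r(l)|^2\le C\la l\ra^{-2\alpha}$, where $C$ depends on $p_0$.
\end{lemme}

\begin{proof}
By~\eqref{eq:FP} and~\eqref{eq:ident}, $V_l(r)=\E|\hat p_r(l)|^2$ satisfies $\dot V_l=-2\lambda l^2V_l+l^2(q*V)_l$. So $\bar V_l=\sup_rV_l(r)$, which is at most $1$, satisfies $\bar V\le V(0)+\frac1{2\lambda}q*\bar V$. Since $Q<2\lambda$, we can iterate and get
\[
\bar V\le\sum_{n\ge0}(2\lambda)^{-n}q^{*n}*V(0).
\]
If $n+1$ integers add up to $l$, one of them has modulus at least $|l|/(n+1)$. The $n$-th term at $l$ is therefore at most $C(n+1)^{1+2\alpha}(Q/2\lambda)^n\la l\ra^{-2\alpha}$, which is summable in $n$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{th:opt})]
Let $j=p_0\,(h\circ g^{-1})$, let $\psi$ be a trigonometric polynomial and let $b\in\R$. Set $X=\la\mu_t,\psi\ra-b$ and $Y=\la\psi',S_tj\ra$. For $\phi(\nu)=\sin(\eps^{-1}(\la\nu,\psi\ra-b))$, formula~\eqref{eq:der} and the inequality $1-\cos z\le|z|$ give
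\[
D\widehat{P_t\phi}(g)\cdot h=\eps^{-1}\E[\cos(X/\eps)Y]\ge\eps^{-1}\E Y-\eps^{-2}\|X\|_{L^2(\Omega)}\|Y\|_{L^2(\Omega)}.
\]
If $\E Y>0$, optimizing in $\eps$ yields
\begin{equation}\label{eq:low}
\mathcal D_t(g,h)\ge\frac{(\E Y)^2}{4\|X\|_{L^2(\Omega)}\|Y\|_{L^2(\Omega)}}.
\end{equation}
Note that $\E Y=\la\psi',e^{\lambda t\partial_x^2}j\ra$ and $\|Y\|_{L^2(\Omega)}\le C\|\psi'\|_0\|j\|_0$.

\textbf{Proof of $(a)$.} Take $N=\lceil t^{-1/2}\rceil$, $j(x)=\sin Nx$, $\psi(x)=-N^{-1}\cos Nx$ and $b=0$. Then $\E Y=\frac12e^{-\lambda N^2t}\ge c$, and Lemma~\ref{lem:modes} gives $\|X\|_{L^2(\Omega)}\le C_gN^{-1-\alpha}$. Hence $\mathcal D_t(g,h)\ge c_gN^{1+\alpha}$. On the other hand, the norms of $h=(j/p_0)\circ g$ in $H^s$ and $\mathcal C^s$ are at most $C_gN^s$.

\textbf{Proof of $(b)$.} The function $j=2\pi(h/g')\circ g^{-1}$ is not constant, so we can fix $\psi$ with $\la\psi',j\ra=1$. Take $b=\la\mu^g,\psi\ra$. Then $\E Y\to1$ as $t\to0$, and $\E X^2=\mathcal O(t)$ by~\eqref{eq:FP}. We conclude by~\eqref{eq:low}.

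\textbf{Proof of $(c)$.} The variable $Z_t^x-x$ is a centered Gaussian of variance $2\lambda t$, so $\eta:=\Prob(|Z_t^x-x|\ge\pi/2)\le2e^{-c/t}$. For small $t$, let $\mu=\delta_0$ and $\nu=(1-8\eta)\delta_0+8\eta\,\delta_\pi$. Let $\phi$ be the indicator of the measures that give mass at least $4\eta$ to $(\frac\pi2,\frac{3\pi}2)$. Markov's inequality gives $P_t\phi(\mu)\le\frac14$ and $P_t\phi(\nu)\ge1-2\eta$, whereas $W_2(\mu,\nu)=\pi\sqrt{8\eta}$.
\end{proof}

\subsection{Oscillating coefficients}

We now prove Theorem~\ref{th:counter}. Here $q_k=\la k\ra^{-2\alpha}(1+\frac12(-1)^k)$ and $p_0=1$. Set $N=t^{-1/2}$, $L=\lfloor N^{1/2}\rfloor$ and
\[
\Delta_\tau=N\big(\xi_{t\tau}(\pi)-\xi_{t\tau}(0)\big),\qquad\tau\in[0,1].
\]
The law of the Brownian motion $\Delta$ does not depend on $t$. The idea is that the high frequencies of $p_t$ near $0$ and near $\pi$ are correlated, and that their correlation reveals $\Delta_1$. A perturbation of $g$ can then no longer be hidden by the noise.

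For $\kappa>0$ and an integer $n\ge0$, let $J_{\kappa,n}$ be the set of the $2L$ integers that follow $\lfloor\kappa N\rfloor+2nL$. For $x\in\{0,\pi\}$, define
\[
O^{\kappa,n}_x(p)=\frac{N^\alpha}{\sqrt{2L}}\sum_{l\in J_{\kappa,n}}\hat p(l)e^{ilx},\qquad
\Gamma_\kappa=\int_0^1e^{-\kappa^2(1-\tau)+i\kappa(\Delta_1-\Delta_\tau)}\,\dd\tau .
\]
The law of $p_r$ is invariant under translations, so its Fourier coefficients are orthogonal in $L^2(\Omega)$. By Lemma~\ref{lem:modes}, $O_x^{\kappa,n}(p_r)$ is thus bounded in $L^2(\Omega)$ as $t\to0$, uniformly in $r\le t$.

\begin{lemme}\label{lem:obs}
For every $\kappa>0$, there is $C_\kappa$ such that, for every $n_0\ge1$,
\[
\limsup_{t\to0}\ \E\Big|\frac{2\kappa^{2\alpha-2}}{n_0}\sum_{n<n_0}O_0^{\kappa,n}(p_t)\overline{O_\pi^{\kappa,n}(p_t)}-\Gamma_\kappa\Big|\le\frac{C_\kappa}{\sqrt{n_0}} .
\]
\end{lemme}

\begin{proof}
Fix $n$ and $x$, and write $J=J_{\kappa,n}$ and $X_\tau=O_x^{\kappa,n}(p_{t\tau})$. In Step 1, the constants may depend on $\kappa$ and $n$. Let
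\[
D_\tau(x)=N\sum_{|k|\le L}\hat\xi_{t\tau}(k)e^{ikx},\qquad
\zeta^n_\tau(x)=\frac{N^{1+\alpha}}{\sqrt{2L}}\sum_{k\in J}\hat\xi_{t\tau}(k)e^{ikx},\qquad
\lambda_L=\frac12\Big(1+\sum_{|k|\le L}q_k\Big).
\]

\textbf{Step 1.} We claim that
\begin{equation}\label{eq:sde}
\dd X=-\lambda_L\kappa^2X\,\dd\tau-i\kappa X\,\dd D(x)-i\kappa\,\dd\zeta^n(x)+b\,\dd\tau+\dd M,
\end{equation}
where $M$ is a martingale and $\E\int_0^1|b|^2\dd\tau+\E|M_1|^2\to0$ as $t\to0$.

By~\eqref{eq:FP},
\[
\dd\hat p(l)=-\lambda l^2\hat p(l)\,\dd r-il\sum_k\hat p(l-k)\,\dd\hat\xi(k).
\]
Since $|l-\kappa N|\le CL$ on $J$, we have $\sup_{l\in J}|\lambda l^2t-\lambda_L\kappa^2|\to0$. This gives the bound on $b$. For $M$, use It\^o's isometry, the orthogonality of the modes and $\hat p(0)=1$. With $V_l(r)=\E|\hat p_r(l)|^2$, we get
\[
\E|M_1|^2\le\frac{N^{2\alpha-2}}{2L}\sup_{r\le t}\sum_{l,k}V_l(r)\,q_k\,d_{l,k}^2,
\]
where
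\[
d_{l,k}=(l+k)\one_{\{l+k\in J\}}-\kappa N\one_{\{l\in J,\,|k|\le L\}}-\kappa N\one_{\{l=0,\,k\in J\}} .
\]
We must show that the double sum is $o(LN^{2-2\alpha})$. We always have $|d_{l,k}|\le CN$. For small $t$, the non-zero terms are of three kinds.
\begin{itemize}
\item[-] Either $l=0$ and $k\in J$, or $l,l+k\in J$ and $|k|\le L$. Then $|d_{l,k}|\le CL$, and these terms contribute $\mathcal O(L^3N^{-2\alpha})$.
\item[-] The other terms with $|l|\ge\kappa N/2$. Then either exactly one of $l$ and $l+k$ lies in $J$, or both do and $|k|>L$. For a given $k$, there are at most $4|k|$ such $l$. These terms contribute $\mathcal O(N^{2-2\alpha}\sum_k|k|q_k)$.
\item[-] The terms with $0<|l|<\kappa N/2$ and $l+k\in J$. Then $q_k\le CN^{-2\alpha}$, and there are $2L$ values of $k$ for each $l$. Lemma~\ref{lem:energy}, applied to~\eqref{eq:F} with $a=1$, gives $\sum_{l\ne0}V_l(r)=\E\|p_r-1\|_0^2\le Ct$. These terms contribute $\mathcal O(tLN^{2-2\alpha})$.
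\end{itemize}
As $L\to\infty$ and $L=o(N)$, the claim follows.

\textbf{Step 2.} For small $t$, the processes $D,\zeta^0,\dots,\zeta^{n_0-1}$ are independent, because they involve disjoint sets of modes. Since $X_0=0$, Gronwall's lemma shows that $X_1$ is close in $L^2(\Omega)$ to the solution of~\eqref{eq:sde} without $b$ and $M$, which is
\[
\tilde X^n(x)=-i\kappa\int_0^1e^{-\frac12\kappa^2(1-\tau)-i\kappa(D_1(x)-D_\tau(x))}\,\dd\zeta^n_\tau(x).
\]
Given $D$, this is a Wiener integral. The pairs $(\tilde X^n(0),\tilde X^n(\pi))$, $n<n_0$, are thus conditionally independent and Gaussian, with variances that converge to a limit depending only on $\kappa$. Moreover,
\[
\E\big[\zeta_1^n(0)\overline{\zeta_1^n(\pi)}\big]=\frac{N^{2\alpha}}{2L}\sum_{k\in J}(-1)^kq_k\longrightarrow\tfrac12\kappa^{-2\alpha},
\]
and $D(\pi)-D(0)-\Delta$ tends to $0$ uniformly on $[0,1]$, in $L^2(\Omega)$. Therefore
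\[
\E\big[\tilde X^n(0)\overline{\tilde X^n(\pi)}\,\big|\,D\big]-\tfrac12\kappa^{2-2\alpha}\Gamma_\kappa\longrightarrow0\quad\text{in }L^1(\Omega).
\]
The conditional variance of the average over $n<n_0$ is at most $C_\kappa/n_0$ for small $t$, which completes the proof.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{th:counter})]
Fix $\eta>0$.

\textbf{Recovering $\Delta_1$ from the high modes.} The map $\kappa\mapsto\Gamma_\kappa$ is entire. Its Taylor coefficients at $0$, and hence all its values, are measurable functions of its values at the positive rationals. Since $\Delta$ is continuous and $\Delta_0=0$,
\[
\frac{\log\Gamma_{-iy}-y^2}{y}=\Delta_1+\frac1y\log\int_0^1e^{-y^2\tau-y\Delta_\tau}\dd\tau\longrightarrow\Delta_1\qquad\text{as }y\to+\infty .
\]
So $\Delta_1$ is a measurable function of $(\Gamma_\kappa)_{\kappa\in\mathbb Q,\,\kappa>0}$. It can be approximated in $L^1(\Omega)$ by a smooth, bounded, Lipschitz function of finitely many $\Gamma_\kappa$, and this function does not depend on $t$.

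We replace each $\Gamma_\kappa$ by the average of Lemma~\ref{lem:obs} with $n_0$ large, and we cut off outside a large ball. We obtain a vector $O$ made of finitely many $O_x^{\kappa,n}$, and a smooth compactly supported function $G$ independent of $t$, such that
\[
\limsup_{t\to0}\E|G(O(p_t))-\Delta_1|\le\eta/4 .
\]

\textbf{Recovering $\Delta_1$ from the low modes.} Define the real linear form
\[
\ell(p)=2N\sum_{k\text{ odd},\ |k|\le k_0}\frac{\hat p(k)}{ik}.
\]
For fixed $k\ne0$, equation~\eqref{eq:FP} and the bound $\E\|p_r-1\|_0^2\le Cr$ give $\hat p_t(k)=-ik\hat\xi_t(k)+\mathcal O(t)$ in $L^2(\Omega)$. Since $\Delta_1=-2N\sum_{k\text{ odd}}\hat\xi_t(k)$, we can fix $k_0$ such that $\limsup_{t\to0}\E|\ell(p_t)-\Delta_1|\le\eta/4$.

\textbf{Conclusion.} Consider the cylindrical function $\phi=\sin\Psi$, where $\Psi=\eta^{-1}(\ell-G\circ O)$. The two previous steps give $\liminf_{t\to0}\E\cos\Psi(p_t)\ge\frac12$. Let $\dot p_r=-(S_r\cos)'$, so that $\dot p_0(x)=\sin x$. By~\eqref{eq:euler} and~\eqref{eq:der},
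\[
D\widehat{P_t\phi}(g)\cdot h=\frac1\eta\,\E\Big[\cos\Psi(p_t)\,\big(\ell(\dot p_t)-\nabla G(O(p_t))\cdot O(\dot p_t)\big)\Big].
\]
As $t\to0$, we have $\ell(\dot p_t)/N\to-2$ in $L^2(\Omega)$. Furthermore, $\frac12\dot p$ is the difference of the densities starting from $1+\frac12\sin x$ and from $1$. Lemma~\ref{lem:modes} therefore gives $\E|O(\dot p_t)|\le C\sqrt L=o(N)$. Hence $\liminf_{t\to0}\sqrt t\,\mathcal D_t(g,h)\ge1/\eta$, and $\eta$ is arbitrary.
\end{proof}

\appendix
\section{Appendix: moments of the density}

\begin{proof}[Proof (Lemma~\ref{lem:moments}$(a)$)]
We use two facts from~\cite[Appendix A.2]{Mar}, valid for $\alpha>\frac32$. First,
\[
\partial_xZ_r^x=\exp\Big(\sum_k\int_0^re_k'(Z^x_{r'})\dd B^k_{r'}-\frac{Q_1r}2\Big).
\]
Second, there is $\vartheta>0$ such that $\E\sup_{r\le T}|\partial_xZ_r^x-\partial_xZ_r^y|^n\le C_n|x-y|^{n\vartheta}$ for all $n\ge2$.

The martingale in the exponential has bracket $Q_1r$. So $\sup_{r\le T}(\partial_xZ_r^x)^{\pm1}$ has moments of all orders, uniformly in $x$. By H\"older's inequality, the second fact also holds for $1/\partial_xZ$. By Kolmogorov's criterion, the continuous process
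\[
\Xi_r=\sup_{r'\le r,\ x\in\T}\max\big(\partial_xZ_{r'}^x,\,1/\partial_xZ_{r'}^x\big)
\]
has moments of all orders. Set $\Theta_r=\E^\beta[\Xi_r]$, which is continuous by dominated convergence. Since $p_r=\E^\beta[(p_0/\partial_xZ_r)\circ Z_r^{-1}]$, we get $p_r\le\Lambda(p_0)\Theta_r$. By Jensen's inequality, we also get $p_r\ge(\Lambda(p_0)\Theta_r)^{-1}$.
\end{proof}

\begin{proof}[Proof (Lemma~\ref{lem:moments}$(b)$)]
By $(a)$, it is enough to prove $\E\|p_t\|_a^{2n}\le C\|p_0\|_a^{2n}$ for $a\in(\frac12,\alpha-1]$, $n\ge2$ and $t\le T$. The term $pe_k'$ in~\eqref{eq:FP} may be too rough for an energy estimate in $H^a$, so we use a weight that depends on time.

Let $t<t'\le T+1$ and $0<\eps\le(T+1)^{-1}$. For $r\le t$, set
\[
\omega_r(l)^2=\Big(\frac{1+l^2}{1+\eps(t'-r)l^2}\Big)^a,\qquad\|y\|_\omega^2=\sum_l\omega_r(l)^2|\hat y(l)|^2 .
\]
The weight is bounded, at least $1$ and non-decreasing in $|l|$. It satisfies
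\[
\omega_r(zl)\le z^a\omega_r(l)\ \ (z\ge1),\qquad|\partial_l\log\omega_r^2|\le\frac{2a|l|}{\la l\ra^2},\qquad\partial_r\omega_r^2\le a\eps l^2\omega_r^2 .
\]
The norm $\|\cdot\|_\omega$ is equivalent to $\|\cdot\|_0$, so It\^o's formula applies to $X_r=\|p_r\|_\omega^2$:
\[
\dd X\le\Big((a\eps-2\lambda)\|p'\|_\omega^2+\sum_k\|(pe_k)'\|_\omega^2\Big)\dd r-2\sum_k\la p,(pe_k)'\ra_\omega\,\dd B^k .
\]

\textbf{The It\^o correction.} Let $\delta>0$. Since $|l+k|\le\max((1+\delta)|l|,(1+\delta^{-1})|k|)$,
\[
(l+k)^2\omega_r(l+k)^2\le(1+\delta)^{2a+2}l^2\omega_r(l)^2+C_\delta k^2\omega_r(k)^2 .
\]
As $\frac12<a\le\alpha-1$, we also have
\[
\sum_kq_kk^2\omega_r(k)^2\le C\sum_k\big(1+\eps(t'-r)k^2\big)^{-a}\le C_\eps(t-r)^{-1/2}.
\]
By~\eqref{eq:ident}, every symmetric set $J\subset\Z$ therefore satisfies
\begin{equation}\label{eq:J}
\sum_{k\in J}\|(pe_k)'\|_\omega^2\le(1+\delta)^{2a+2}\Big(\sum_{k\in J}q_k\Big)\|p'\|_\omega^2+C_{\delta,\eps}(t-r)^{-1/2}X .
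\end{equation}

\textbf{The martingale term.} The number $\la p,(pe_k)'\ra_\omega$ is real. Averaging its Fourier expression with its conjugate gives
\[
\la p,(pe_k)'\ra_\omega=\frac i2\sum_{l,l'}\hat e_k(l-l')\big(l\,\omega_r(l)^2-l'\omega_r(l')^2\big)\,\hat p(l')\overline{\hat p(l)} .
\]
Only $|l-l'|=|k|$ contributes, and then the middle factor is at most $C_k\omega_r(l)\omega_r(l')$ in modulus. So $|\la p,(pe_k)'\ra_\omega|\le C_kX$. We use this for $|k|\le k_0$. For $|k|>k_0$, we use the Cauchy-Schwarz inequality and~\eqref{eq:J}. For $\delta\le1$, this gives
\[
\sum_k\la p,(pe_k)'\ra_\omega^2\le2^{2a+2}\Big(\sum_{|k|>k_0}q_k\Big)X\|p'\|_\omega^2+C_{k_0,\delta,\eps}(t-r)^{-1/2}X^2 .
\]

\textbf{Conclusion.} In the drift of $X^n$, the coefficient of $nX^{n-1}\|p'\|_\omega^2$ is at most
\[
a\eps-2\lambda+(1+\delta)^{2a+2}Q+(n-1)2^{2a+3}\sum_{|k|>k_0}q_k .
\]
Since $2\lambda=Q+1$, this is negative for $\eps,\delta$ small and $k_0$ large. The drift of $X^n$ is then at most $C(t-r)^{-1/2}X^n$. Localization and Gronwall's lemma give $\E X_t^n\le CX_0^n\le C\|p_0\|_a^{2n}$, with $C$ independent of $t$ and $t'$. We let $t'\downarrow t$ and conclude by monotone convergence.
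\end{proof}

\begin{thebibliography}{vRWW25}
\bibitem[Bis81]{Bis} J.-M. Bismut. Martingales, the Malliavin calculus and hypoellipticity under general H\"ormander's conditions. \emph{Z. Wahrsch. Verw. Gebiete} 56, 1981.
\bibitem[Bis84]{Bis84} J.-M. Bismut. \emph{Large deviations and the Malliavin calculus}. Birkh\"auser, 1984.
\bibitem[CM96]{CM} A. B. Cruzeiro and P. Malliavin. Renormalized differential geometry on path space: structural equation, curvature. \emph{J. Funct. Anal.} 139, 1996.
\bibitem[DH22]{DH} F. Delarue and W. R. P. Hammersley. Rearranged stochastic heat equation. arXiv:2210.01239.
\bibitem[DPZ96]{DPZ} G. Da Prato and J. Zabczyk. \emph{Ergodicity for infinite dimensional systems}. Cambridge University Press, 1996.
\bibitem[Dri92]{Dri} B. K. Driver. A Cameron-Martin type quasi-invariance theorem for Brownian motion on a compact Riemannian manifold. \emph{J. Funct. Anal.} 110, 1992.
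\bibitem[EL94]{EL} K. D. Elworthy and X.-M. Li. Formulae for the derivatives of heat semigroups. \emph{J. Funct. Anal.} 125, 1994.
\bibitem[HLP26]{HLP} V. Hern\'andez-Santamar\'ia, K. Le Balc'h and L. Peralta. Stability for the stochastic heat equation with multiplicative noise via finite-dimensional feedback. arXiv:2604.08683.
\bibitem[HM06]{HM} M. Hairer and J. C. Mattingly. Ergodicity of the 2D Navier-Stokes equations with degenerate stochastic forcing. \emph{Ann. of Math.} 164, 2006.
\bibitem[KvR19]{KvR} V. Konarovskyi and M.-K. von Renesse. Modified massive Arratia flow and Wasserstein diffusion. \emph{Comm. Pure Appl. Math.} 72, 2019.
\bibitem[LR95]{LRo} G. Lebeau and L. Robbiano. Contr\^ole exact de l'\'equation de la chaleur. \emph{Comm. Partial Differential Equations} 20, 1995.
\bibitem[LR15]{LR} W. Liu and M. R\"ockner. \emph{Stochastic partial differential equations: an introduction}. Springer, 2015.
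\bibitem[LX26]{LX} Z. Liu and S. Xiang. A note on the strong Feller property via the moment method. arXiv:2605.26439.
\bibitem[Mar19]{MarT} V. Marx. \emph{Diffusive processes on the Wasserstein space: coalescing models, regularization properties and McKean-Vlasov equations}. PhD thesis, Universit\'e C\^ote d'Azur, 2019.
\bibitem[Mar20]{Mar} V. Marx. A Bismut-Elworthy inequality for a Wasserstein diffusion on the circle. arXiv:2005.04972, version of July 2021.
\bibitem[Mar21]{Mar21} V. Marx. Infinite-dimensional regularization of McKean-Vlasov equation with a Wasserstein diffusion. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57, 2021.
\bibitem[Nas58]{Nash} J. Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80, 1958.
\bibitem[vRS09]{vRS} M.-K. von Renesse and K.-T. Sturm. Entropic measure and Wasserstein diffusion. \emph{Ann. Probab.} 37, 2009.
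\bibitem[vRWW25]{vRWW} M.-K. von Renesse, F.-Y. Wang and A. Wei{\ss}. Strong Feller regularisation of 1-d nonlinear transport by reflected Ornstein-Uhlenbeck noise. arXiv:2508.01355.
\bibitem[Wan11]{Wang} F.-Y. Wang. Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds. \emph{Ann. Probab.} 39, 2011.
\end{thebibliography}

\end{document}
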